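\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\tm}{\tau_{min}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{When do short Poincar\'e recurrences give the Kolmogorov-Sinai entropy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baptista, Maranh\~ao and Sartorelli proposed to estimate the Kolmogorov-Sinai entropy from the probability of the earliest returns to a small region. We analyze this proposal rigorously for surface diffeomorphisms. For every Sinai-Ruelle-Bowen (SRB) measure of positive entropy, and more generally for every such measure with a Markov model, we find the shortest return time to a typical ball of radius $r$ up to an error that is bounded in probability. The known error was $o(\log 1/r)$. The entropy estimate converges almost surely if the square roots of the stationary weights of the model are summable, and the exponent $1/2$ cannot be raised. A variant with two regions converges without this condition, in particular for the natural measure of the H\'enon attractors. The one-region estimate is also proved for logistic maps at Benedicks-Carleson parameters.
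\end{abstract}

\maketitle

{\bf A chaotic orbit occasionally comes back to a small region much sooner than it does on average. It has been suggested that the frequency of these early returns reveals how fast the system produces information. This paper turns the suggestion into theorems for two-dimensional maps. The earliest return is located to within a bounded number of iterations. The frequency of the early returns gives the entropy provided that episodes in which the system copies its own past are rare enough, and a sharp condition for this is identified. Observing passages between two regions removes the need for any such condition.}

\section{Introduction}

The returns of a chaotic orbit to a region $B$ involve two time scales. By Kac's lemma the mean return time is $1/\mu(B)$, where $\mu$ is the invariant measure. The shortest return time $\tm$ is only of order $\log(1/\mu(B))$. Baptista, Maranh\~ao and Sartorelli \cite{BMS}, following Ref.~\cite{PBL}, argued that the entropy $h$ is bounded by, and close to,
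\[
\frac1\tau\log\frac1{\rho(\tau,B)},
\]
where $\rho(\tau,B)$ is the probability of a first return at a time $\tau$ near $\tm$. Their argument is a heuristic count of unstable periodic orbits. They tested it on the H\'enon and logistic maps and on Chua's circuit; see also Ref.~\cite{BNP}.

The rigorous theory is mostly about times, and not about these probabilities. Ornstein and Weiss \cite{OW} recover $h$ from typical returns. Saussol, Troubetzkoy and Vaienti \cite{STV1,STV2} express $\tm$ for a ball of radius $r$ through the Lyapunov exponents, with an error $o(\log 1/r)$. Related first-order results for cylinders and dynamical balls are in Refs.~\cite{ACS,Var,OT}. Bounded errors are known for cylinders of independent and some mixing processes \cite{AL1,AGR}.

For cylinders, the probability of the shortest return enters the ``potential well'' of Ref.~\cite{AAG}, and under $\psi$-mixing it is easy to bound. For balls in non-uniformly hyperbolic systems, Refs.~\cite{CC,HW} show that short returns are negligible for the Poisson law. Those estimates do not give the exponent of $\rho(\tau,B)$, which is what the formula of Ref.~\cite{BMS} requires. We know of no earlier proof of that formula for such systems.

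Section \ref{s:dist} sets up the problem. In Sec.~\ref{s:tau} we locate $\tm$ up to a bounded error, with no assumption on the rate of mixing. In Sec.~\ref{s:ks} we state the criterion under which the estimate converges to $h$, and we show that a two-region estimate always converges. In Sec.~\ref{s:corr} we prove the criterion, by bounding a half moment of the short-term correlation function, and we show that it is sharp. Section \ref{s:ex} applies the results to the H\'enon map and other systems, and Sec.~\ref{s:con} concludes. Appendix \ref{a:charts} contains the estimates in Lyapunov charts and Appendix \ref{a:log} treats the logistic map.

\section{The probability distribution of the short returns}\label{s:dist}

Let $T$ be a $C^2$ diffeomorphism of a compact orientable surface $M$, and let $\mu$ be an ergodic invariant probability with entropy $h>0$. By Ruelle's inequality its Lyapunov exponents are $\lambda_+>0>-\lambda_-$. Throughout,
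\[
B=B(x,r),\qquad L=\log\frac1r,\qquad k_0=L\Big(\frac1{\lambda_+}+\frac1{\lambda_-}\Big),\qquad \Lambda=\max_M\|DT^{\pm1}\| .
\]
The letter $C$ denotes constants that depend only on the system, and $o(1)$ refers to $r\to0$.

Let $\rho(n,B)$ be the probability, under $\mu(\cdot|B)$, that the first return to $B$ occurs at time $n$. Let $\tm$ be the least $n$ with $\rho(n,B)>0$. Two returns take at least $2\tm$ iterations, so
\begin{equation}\label{short}
\rho(n,B)=\frac{\mu(B\cap T^{-n}B)}{\mu(B)}\qquad(1\le n<2\tm).
\end{equation}
The return at exactly $\tm$ may come from a very thin overlap, and Ref.~\cite{BMS} also uses later peaks of the histogram. We use the highest short-term peak:
\begin{equation}\label{est}
\rho_*(B)=\max_{n<2\tm}\rho(n,B),\qquad H(B)=\frac1{\tm}\log\frac1{\rho_*(B)} .
\end{equation}

We quote two theorems, both valid for $\mu$-almost every $x$. The first is Young's formula \cite{Y82},
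\begin{equation}\label{young}
\mu(B)=r^{D+o(1)},\qquad D=h\Big(\frac1{\lambda_+}+\frac1{\lambda_-}\Big).
\end{equation}
The second is the lower bound in Theorem 1 of Ref.~\cite{STV2},
\begin{equation}\label{stv}
B\cap T^{-n}B=\emptyset\qquad\mbox{for } 1\le n\le(1-o(1))k_0 .
\end{equation}
By Eq.~(\ref{young}) there is $r_1>0$ such that the following set has positive measure:
\[
\Gamma=\{q:\ \mu(\overline B(q,u))\le u^{D/2}\mbox{ for all }u\le r_1\}.
\]

A {\it Markov model} of $\mu$ is a stationary ergodic law $P$ on sequences $\omega=(\omega_t)_{t\in\mathbb Z}$ over a countable alphabet, together with a measurable map $\Pi$ into $M$, defined on an invariant set of full measure. We only consider sequences in this set. We require $\Pi\sigma=T\Pi$, where $\sigma$ is the shift, and $\Pi_*P=\mu$. We also require constants $C_0\ge1$ and $\kappa>0$ with two properties.

\begin{itemize}
\item[(M1)] Given $\omega_0=z$, the joint law of $(\omega_t)_{t\le0}$ and $(\omega_t)_{t\ge0}$ has a density between $C_0^{-1}$ and $C_0$ with respect to the product of their laws.
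\item[(M2)] If $\omega_t=\omega'_t$ for $|t|\le n$, then $d(\Pi\omega,\Pi\omega')\le C_0e^{-\kappa n}$.
\end{itemize}

The {\it weights} of the model are $\pi_z=P(\omega_0=z)>0$. We may take $\kappa\le\min(\lambda_+,\lambda_-)/2$. Every ergodic SRB measure of positive entropy has a Markov model (Sec.~\ref{s:ex}). From now on we assume that $\mu$ has one.

Let $E^u,E^s$ be the Oseledets directions, and put $J^+_t(x)=\|DT^t|E^u(x)\|$ and $J^-_t(x)=\|DT^{-t}|E^s(x)\|$. The ball reaches macroscopic size, forwards and backwards, at the times
\[
b(x,r)=\min\{t\ge0: rJ^+_t(x)\ge1\},\qquad a(x,r)=\min\{t\ge0: rJ^-_t(x)\ge1\}.
\]
Both are at least $L/\log\Lambda$. We write $k(x,r)=a(x,r)+b(x,r)$.

Let $\ell\ge1$ be the Pesin function recalled in Appendix \ref{a:charts}. For an integer $g\ge1$, call $(x,r)$ {\it $g$-good} if $\ell\le e^g$ at the three points $T^{-a}x$, $x$ and $T^bx$. The next two lemmas are proved in that appendix. Each statement about $b$ and $T$ also holds for $a$ and $T^{-1}$.

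\begin{lemma}\label{geo}
There are an integer $C_1$ and $c_1>0$ such that the following hold whenever $(x,r)$ is $g$-good and $g\le c_1L$.

(i) Suppose that $y\in B$, or that $d(T^ty,T^tx)\le C_0e^{-\kappa t}$ for all $t\ge0$. Then
\[
r\|DT^t(y)\|\le e^{C_1g-\kappa(b-t)}\qquad(0\le t\le b).
\]
If $(y,r)$ is also $g$-good, then $|b(y,r)-b(x,r)|\le C_1g$.

(ii) If $\Pi\omega\in B$ and $\omega'$ agrees with $\omega$ on $[-a-C_1g,\,b+C_1g]$, then $d(\Pi\omega,\Pi\omega')\le r/2$.
\end{lemma}

\begin{lemma}\label{good}
(i) For almost every $x$, we have $b/L\to1/\lambda_+$ and $a/L\to1/\lambda_-$, and $(x,r)$ is $g$-good for some $g=o(L)$.

(ii) For all $r<1$, $g\ge1$ and measurable $E$,
\[
P\{\omega:\ \ell(\Pi\omega)\le e^g,\ \sigma^{b(\Pi\omega,r)}\omega\in E\}\le Cg\,P(E).
\]

(iii) The measure of $\{x:(x,r)\mbox{ is not $g$-good}\}$ tends to $0$ as $g\to\infty$, uniformly in $r<1$.
\end{lemma}

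We also need a standard covering inequality. For finite measures $\nu,\nu'$ on $M$ and $K\ge1$,
\begin{equation}\label{cover}
\int\frac{\nu'(B(x,Kr))}{\nu(B(x,r))}\,d\nu(x)\le CK^2\,\nu'(M).
\end{equation}
Indeed, the left side equals $\int\!\int_{B(y,Kr)}\nu(B(x,r))^{-1}d\nu(x)\,d\nu'(y)$. The ball $B(y,Kr)$ is covered by $CK^2$ sets of diameter less than $r$, and each contributes at most $1$ to the inner integral.

\section{Estimation of $\tm$}\label{s:tau}

\begin{theorem}\label{t:tau}
For every $\eta>0$ there are $K$ and $r_0>0$ such that, for each $r<r_0$ and all $x$ outside a set of measure $\eta$,
\[
|\tm(B)-k(x,r)|\le K,\qquad \max_{n\le\tm+K}\rho(n,B)\ge\frac{\mu(B)}K .
\]
Moreover, for almost every $x$,
\[
\tm/k_0\to1,\qquad \rho_*(B)\ge r^{D+o(1)},\qquad \limsup_{r\to0}H(B)\le h .
\]
\end{theorem}

Thus the density vanishes until time $k-O(1)$, and it reaches the level $\mu(B)$, up to a constant factor, by time $k+O(1)$. The inequality between $H$ and $h$ that always holds is the reverse of the one proposed in Ref.~\cite{BMS}.

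Short returns will be produced by gluing words. Write $[\W]$ for the union of the cylinders of a set of words $\W$. Let $\W$ consist of words on $[-s,t]$ that end with $z$, and $\W'$ of words on $[-s',t']$ that begin with $z'$. By ergodicity there is $j=j(z,z')\ge1$ with $P(\omega_0=z,\omega_j=z')>0$. Applying (M1) at the times $t$ and $t+j$ gives, for $n=t+j+s'$,
\begin{equation}\label{glue}
P\big([\W]\cap\sigma^{-n}[\W']\big)\ge\frac{P(\omega_0=z,\omega_j=z')}{C_0^2\,\pi_z\pi_{z'}}\,P[\W]\,P[\W'] .
\end{equation}

\begin{pf}[Proof of Theorem \ref{t:tau}]
It suffices to obtain exceptional sets of measure $C\eta$.

{\it Step 1: a return near time $k$.} By Lemma \ref{good}(iii) choose $g$ so that $(x,r)$ is $g$-good outside a set of measure $\eta$, for all $r<1$. For $y=\Pi\omega$ put
\[
t(\omega)=b(y,r)+C_1g,\qquad s(\omega)=a(y,r)+C_1g .
\]
By Lemma \ref{good}(ii) there is a finite set $F$ of symbols, independent of $r$, such that
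\[
Y=\{\omega:\ (\Pi\omega,r)\mbox{ is $g$-good},\ \omega_{t(\omega)}\in F,\ \omega_{-s(\omega)}\in F\}
\]
has probability at least $1-2\eta$. Let $\nu=\Pi_*(P|_Y)$, so that $\mu-\nu$ is a measure of mass at most $2\eta$. By Eq.~(\ref{cover}) and Markov's inequality, for $x$ outside a set of $\mu$-measure $C\eta$ the pair $(x,r)$ is $g$-good and
\[
\nu(B(x,r/2))\ge\eta\,\mu(B).
\]

Fix such an $x$. Sort the sequences $\omega\in Y$ with $\Pi\omega\in B(x,r/2)$ by the values of $(s,t,\omega_{-s},\omega_t)$. By Lemma \ref{geo}(i), $s$ and $t$ are within $2C_1g$ of $a(x,r)$ and $b(x,r)$. So there are at most $Cg^2|F|^2$ classes. Let $\W$ be the set of words on $[-s,t]$ of the most probable class. Then $P[\W]\ge\eta\mu(B)/(Cg^2|F|^2)$. Lemma \ref{geo}(ii), applied with centre $\Pi\omega$, gives $\Pi[\W]\subset B$.

Now Eq.~(\ref{glue}) with $\W'=\W$ yields an $n$ such that
\begin{equation}\label{step1}
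|n-k(x,r)|\le K_1,\qquad \mu(B\cap T^{-n}B)\ge\mu(B)^2/K_1 ,
\end{equation}
where $K_1$ is independent of $x$ and $r$.

{\it Step 2: no return much before time $k$.} Let $\omega^1,\omega^2$ have law $P$, share their symbol at time $0$, and be conditionally independent given that symbol. Let $\omega$ have the future of $\omega^1$ and the past of $\omega^2$. By (M1) the law of $\omega$ lies between $C_0^{-1}P$ and $C_0P$. It therefore suffices to bound the probability of an early return for the centre $x=\Pi\omega$.

Put $x_i=\Pi\omega^i$. By (M2), for $t\ge0$,
\begin{equation}\label{asym}
d(T^tx,T^tx_1)\le C_0e^{-\kappa t},\qquad d(T^{-t}x,T^{-t}x_2)\le C_0e^{-\kappa t}.
\end{equation}
Choose $g$ and a finite set $F$ so that the event
\[
\mathcal G=\{(x,r),\ (x_1,r),\ (x_2,r)\mbox{ are $g$-good},\ \omega_0\in F\}
\]
has probability at least $1-\eta$ for all $r<1$. On $\mathcal G$, Lemma \ref{geo}(i) shows that $b_1=b(x_1,r)$ and $a_2=a(x_2,r)$ are within $C_1g$ of $b(x,r)$ and $a(x,r)$.

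On $\{\omega_0\in F\}$ the law of $(x_1,x_2)$ is at most $\mu\times\mu/\min_F\pi_z$. By Lemma \ref{good}(ii), the law on $\mathcal G$ of
\[
(y,y')=(T^{b_1}x_1,\,T^{-a_2}x_2)
\]
is then at most $K_2\,\mu\times\mu$, with $K_2$ independent of $r$.

Suppose that $\mathcal G$ occurs and $B\cap T^{-n}B\ne\emptyset$, where $n=a_2+b_1-j$ and $J\le j\le L/(4\log\Lambda)$. For an integer $i\in[j/3,2j/3]$ put $t=b_1-i$ and $t'=a_2-(j-i)$. Then $t+t'=n$, so $T^tB$ meets $T^{-t'}B$. Also $t,t'\ge j$.

If $J\ge3C_1g$, Lemma \ref{geo}(i) bounds the diameters of $T^tB$ and $T^{-t'}B$ by $e^{Cg-\kappa j/3}$. Together with Eq.~(\ref{asym}), this shows that for $J$ large in terms of $g$ the pair $(y,y')$ belongs to
\[
N_j=\{(y,y'):\ d(T^{-i}y,T^{j-i}y')\le e^{-\kappa j/4}\mbox{ for all }i\in[j/3,2j/3]\}.
\]

By the ergodic theorem, for almost every $y$ and all large $j$, some $i$ in this range has $T^{-i}y\in\Gamma$. The section of $N_j$ over $y$ then has measure at most $e^{-\kappa Dj/8}$. By the Borel-Cantelli lemma and Fubini's theorem, $(\mu\times\mu)(\bigcup_{j\ge J}N_j)\to0$ as $J\to\infty$. Fix $J$ so that this measure is below $\eta/K_2$.

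Returns with $j>L/(4\log\Lambda)$ have probability tending to $0$, by Eq.~(\ref{stv}) and Lemma \ref{good}(i). Hence $\tm\ge k-J-2C_1g$ outside a set of measure $C\eta$, for small $r$. The time $n$ in Eq.~(\ref{step1}) is then less than $2\tm$, and Eq.~(\ref{short}) proves the first assertion.

{\it Step 3: almost every centre.} Fix a symbol $z$ and $0<\delta<1/4$. Put
\[
I_\pm=[(1+\delta)L/\lambda_\pm,\ (1+2\delta)L/\lambda_\pm].
\]
By the ergodic theorem and Lemma \ref{good}(i), almost every $\omega$ has the following properties for all small $r$. There are $t\in I_+$ and $s\in I_-$ with $\omega_t=\omega_{-s}=z$. Moreover $(\Pi\omega,r)$ is $g$-good for some $g\le c_1L$ with $b+C_1g\le\min I_+$ and $a+C_1g\le\min I_-$.

Let $Y_N$ be the set where this holds for all $r<1/N$, and let $\nu_N=\Pi_*(P|_{Y_N})$. These measures increase to $\mu$. By the Besicovitch differentiation theorem, for almost every $x$ and some $N$, the ratio $\nu_N(B(x,r/2))/\mu(B(x,r/2))$ has a positive limit.

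Sort the sequences as in Step 1, now into at most $CL^2$ classes. We obtain $s\in I_-$, $t\in I_+$ and a set $\W$ of words on $[-s,t]$, beginning and ending with $z$, such that
\begin{equation}\label{words}
\Pi[\W]\subset B,\qquad P[\W]\ge r^{D+o(1)} .
\end{equation}
By Eq.~(\ref{glue}), $\mu(B\cap T^{-n}B)\ge r^{2D+o(1)}$ for some $n\le(1+2\delta)k_0+j(z,z)$. Since $\delta$ is arbitrary, Eqs.~(\ref{short}), (\ref{young}) and (\ref{stv}) give $\tm/k_0\to1$ and $\rho_*\ge r^{D+o(1)}$. Finally $DL/k_0=h$.
\end{pf}

\section{Kolmogorov-Sinai entropy}\label{s:ks}

By Theorem \ref{t:tau}, the estimate can only fail if some short return is far more probable than $\mu(B)$. A condition on the weights excludes this.

\begin{theorem}\label{t:ks}
Suppose that
\begin{equation}\label{half}
\sum_z\sqrt{\pi_z}<\infty .
\end{equation}
Then, for almost every $x$,
\[
\max_{1\le n\le L^2}\mu(B\cap T^{-n}B)=\mu(B)^{2+o(1)},\qquad \lim_{r\to0}H(B)=h .
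\]
Moreover, for every $\eta>0$ there is $K$ such that, for each small $r$ and all $x$ outside a set of measure $\eta$,
\begin{equation}\label{fine}
\mu(B)/K\le\rho_*(B)\le KL^4\mu(B).
\end{equation}
\end{theorem}

The proof is in Sec.~\ref{s:corr}, where we also show that the conclusion can fail without condition (\ref{half}).

There is a simple way to avoid that failure, which uses the same data. Take a second ball $B'=B(x',r)$, and let $\tau(B,B')$ be the least $n\ge1$ with $\mu(B\cap T^{-n}B')>0$. For cylinders, this shortest path was studied by Abadi and Lambert \cite{AL2}. Define
\[
\rho_*(B,B')=\max_{1\le n<2\tau(B,B')}\frac{\mu(B\cap T^{-n}B')}{\mu(B)},\qquad H(B,B')=\frac{1}{\tau(B,B')}\log\frac1{\rho_*(B,B')} .
\]

\begin{theorem}\label{t:two}
For every measure with a Markov model, $H(B,B')\to h$ as $r\to0$ for $\mu\times\mu$-almost every $(x,x')$.
\end{theorem}

\begin{pf}
Glue the words of Eq.~(\ref{words}) for $B$ to those for $B'$. This gives $\mu(B\cap T^{-n}B')\ge r^{2D+o(1)}$ for some $n\le(1+2\delta)k_0+O(1)$.

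Next we exclude earlier passages. Let $r=e^{-m}$ with $m$ an integer. Split each $n\le(1-\delta)k_0$, in a way independent of $(x,x')$, as $n=t+t'$ with
\[
0\le t\le(1-\delta)L/\lambda_++1,\qquad 0\le t'\le(1-\delta)L/\lambda_-+1 .
\]
By Lemmas \ref{geo}(i) and \ref{good}(i) there is $\gamma=\gamma(\delta)>0$ such that, almost surely for large $m$, the sets $T^tB$ and $T^{-t'}B'$ have diameter at most $r^\gamma$. A passage at time $n$ then forces $d(T^{-t'}x',T^tx)\le2r^\gamma$.

For almost every $x$, the visits of the orbit to $\Gamma$ up to time $CL$ have gaps $o(L)$. By invariance of $\mu$,
\[
\mu\big(\overline B(T^tx,2r^\gamma)\big)\le\big(2\Lambda^{o(L)}r^\gamma\big)^{D/2}.
\]
This is summable over $n\le k_0$ and $m$. The Borel-Cantelli lemma in $x'$, and monotonicity in $r$, give $\tau(B,B')\ge(1-2\delta)k_0$ for all small $r$. Hence $\tau(B,B')/k_0\to1$ and $\rho_*(B,B')\ge r^{D+o(1)}$.

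Finally, Eq.~(\ref{cover}) with $\nu'=T^n_*\mu(\cdot|B)$ gives
\[
\int\frac{\mu(B\cap T^{-n}B')}{\mu(B)\mu(B')}\,d\mu(x')\le C .
\]
So along $r=e^{-m}$ the integrand is almost surely at most $m^4$, for all $n\le m^2$ and all large $m$. Monotonicity in $r$ and Eq.~(\ref{young}) give $\rho_*(B,B')\le r^{D+o(1)}$.
\end{pf}

\section{Correlation function for short-term returns}\label{s:corr}

Apart from the term $-\mu(B)^2$, the correlation function of $B$ is $\mu(B\cap T^{-n}B)$. It is at least $\mu(B)\rho(n,B)$, with equality for $n<2\tm$. We need an upper bound.

The averaging used for Theorem \ref{t:two} is not available, because departure and arrival now have the same centre. We replace the first moment by a half moment. The Cauchy-Schwarz inequality then separates the two visits.

For integers $t,n\ge0$, let $\nu_z$ and $\nu'_z$ be the laws of $\Pi\omega$ and $T^n\Pi\omega$ given $\omega_t=z$. Put $2B=B(x,2r)$ and
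\[
\Psi_{r,t,n}(x)=\frac1{\mu(B)}\sum_z\sqrt{\pi_z\,\nu_z(2B)\,\nu'_z(2B)} .
\]

\begin{lemma}\label{l:half}
For all $r,t,n$ we have $\int\Psi_{r,t,n}\,d\mu\le C\sum_z\sqrt{\pi_z}$. If $(x,r)$ is $g$-good with $g\le c_1L$, if $t=b+C_1g$, and if $n\ge k(x,r)+2C_1g$, then
\begin{equation}\label{corr}
\mu(B\cap T^{-n}B)\le C_0\,\Psi_{r,t,n}(x)^2\,\mu(B)^2 .
\end{equation}
\end{lemma}

\begin{pf}
By the Cauchy-Schwarz inequality and Eq.~(\ref{cover}),
\[
\int\Psi_{r,t,n}\,d\mu\le\sum_z\sqrt{\pi_z}\,\Big(\int\frac{\nu_z(2B)}{\mu(B)}\,d\mu\Big)^{1/2}\Big(\int\frac{\nu'_z(2B)}{\mu(B)}\,d\mu\Big)^{1/2}\le C\sum_z\sqrt{\pi_z}.
\]

For the second claim let $s=a+C_1g$, and let $E$ be the union of the cylinders on $[-s,t]$ that meet $\Pi^{-1}B$. By Lemma \ref{geo}(ii), $\Pi^{-1}B\subset E\subset\Pi^{-1}(2B)$. The event $E$ depends on the symbols up to time $t$. The event $\sigma^{-n}E$ depends on the symbols from time $n-s\ge t$ onwards. Hence (M1), applied at time $t$, gives
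\[
\mu(B\cap T^{-n}B)\le P(E\cap\sigma^{-n}E)\le C_0\sum_z\pi_z\,\nu_z(2B)\,\nu'_z(2B).
\]
A sum of non-negative terms is at most the square of the sum of their square roots.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:ks}]
The lower bounds come from Theorem \ref{t:tau}, so we prove the upper bounds.

By Markov's inequality and the Borel-Cantelli lemma, for almost every $x$ and all large integers $m$,
\[
\Psi_{e^{-m},t,n}(x)\le m^8\qquad\mbox{for all }t,n\le m^3 .
\]
Fix a small $\delta>0$. Given $r$, let $m=\lfloor(1-2\delta)L\rfloor$ and $\widehat B=B(x,e^{-m})\supset B$. By Eq.~(\ref{stv}) we need only consider $(1-\delta)k_0\le n\le L^2$. By Lemma \ref{good}(i), these times satisfy the hypothesis of Eq.~(\ref{corr}) for the radius $e^{-m}$, once $r$ is small. Therefore
\[
\mu(B\cap T^{-n}B)\le C_0m^{16}\mu(\widehat B)^2=r^{2D(1-2\delta)+o(1)} .
\]
Letting $\delta\to0$ proves the first limit. It follows that $\rho_*=r^{D+o(1)}$, and so $H(B)\to DL/k_0=h$.

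For Eq.~(\ref{fine}), choose $g$ so that for each radius the pair is $g$-good outside a set of measure $\eta$. Take an integer $K_1$ as in Theorem \ref{t:tau}. Put $i=C_1g+K_1$ and $r'=\Lambda^ir$. Since $J^+_b\le\Lambda^iJ^+_{b-i}$, we have $b(x,r')\le b(x,r)-i$, and likewise for $a$. So outside a set of measure $2\eta$, Eq.~(\ref{corr}) applies at radius $r'$ to every $n\ge\tm$.

Outside a further set of measure $\eta$, the relevant $t$ and $n$ are at most $CL$. The sum of $\Psi_{r',t,n}$ over these pairs has integral $O(L^2)$. By Eq.~(\ref{cover}), the integral of $\mu(B(x,r'))/\mu(B)$ is bounded independently of $r$. Two applications of Markov's inequality give $\mu(B\cap T^{-n}B)\le KL^4\mu(B)^2$ for all $n<2\tm$, outside a set of measure $C\eta$.
\end{pf}

The exponent in condition (\ref{half}) is optimal. The example below plants repetitions in a random sequence, in the spirit of Shields' counterexamples on string matching \cite{Shi}.

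\begin{theorem}\label{t:sharp}
For every $p>1/2$ there are a smooth surface diffeomorphism and an ergodic measure with $h>0$, having a Markov model with $\sum_z\pi_z^p<\infty$, such that $\limsup_{r\to0}H(B)<h$ for almost every $x$.
\end{theorem}

\begin{pf}
Take an affine Smale horseshoe with rates $3$ and $1/3$, coded by $\{0,1\}^{\mathbb Z}$. Choose $0<\gamma<1$ with $p(1+\gamma)>1$. Let $q_m$, $m\ge1$, be the probability distribution proportional to $2^{-\gamma m}$, with mean $\bar m$.

Form a stationary binary sequence from independent blocks. With probability $1-\epsilon$ a block is one fair bit. With probability $\epsilon q_m$ it is a doubled word $ww$, with $w$ uniform in $\{0,1\}^m$. Let $\mu$ be the image of this process on the horseshoe.

The current block, together with the position in it, is an irreducible stationary Markov chain, and this chain is a Markov model. For each $m$ it has $2m2^m$ states coming from doubled words, each of weight $c\,2^{-(1+\gamma)m}$ with $c>0$ independent of $m$. Hence $\sum_z\pi_z^p<\infty$.

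Given the block lengths, the single bits and the first halves of the doubled words are independent fair bits. So
\[
h\ge\frac{1-\epsilon+\epsilon\bar m}{1-\epsilon+2\epsilon\bar m}\,\log2 .
\]
For small $\epsilon$ this gives $2h>(1+\gamma)\log2$.

There is $N=L/\log3+O(1)$ such that the cylinder of the binary word $w$ of $x$ on $[-N,N]$ is mapped into $B$. Its length is $m=2N+1=k_0+O(1)$. The block $ww$ starts at time $-N$ with probability $c\,2^{-(1+\gamma)m}$, and in that case the orbit is in $B$ at times $0$ and $m$.

For almost every $x$ we have $m/\tm\to1$ and $\mu(B)=e^{-hm(1+o(1))}$. So Eq.~(\ref{short}) gives
\[
\limsup_{r\to0}H(B)\le(1+\gamma)\log2-h<h .
\]
\end{pf}

The block lengths in this example have exponential tails. Moreover, taking $\gamma$ and $\epsilon$ small makes the estimate an arbitrarily small fraction of $h$. Exponential tails alone, which give the usual statistical properties of chaotic systems, therefore do not justify the one-region formula.

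\section{The H\'enon map and other systems}\label{s:ex}

Sarig \cite{Sar1,Sar2} proved that an ergodic equilibrium measure of positive entropy, for a H\"older potential or for $-\log J^+_1$, is the image under a H\"older map of an equilibrium measure of a H\"older potential on a transitive countable Markov shift. The H\"older map gives (M2). The conditional probabilities of past words given the future have uniformly bounded distortion among futures with the same first symbol (Sec.~3.1 of Ref.~\cite{Sar2}), which gives (M1). SRB measures are equilibrium measures of $-\log J^+_1$.

So Theorems \ref{t:tau} and \ref{t:two} hold for every ergodic SRB measure of positive entropy. A H\'enon map can be modified away from a neighbourhood of its attractor to give a diffeomorphism of the sphere. The two theorems therefore cover the natural measure at the Benedicks-Carleson parameters \cite{BY}. They also cover any such measure at other parameters, including the classical ones used in Ref.~\cite{BMS}.

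Condition (\ref{half}) is automatic for a finite alphabet. Theorem \ref{t:ks} thus holds for the SRB measure of a hyperbolic attractor on a surface, and for the Gibbs measures of a non-trivial basic set \cite{Bow}.

It also holds in non-uniformly hyperbolic cases. For the strongly regular H\'enon-like diffeomorphisms, which occur for a set of parameters of positive measure, Berger \cite{Ber} constructs a tower with a H\"older coding that carries the measure of maximal entropy. The tower has at most $2e^{2R/\sqrt N}$ columns of height $R$, where $N$ is a large integer (called $M$ in Ref.~\cite{Ber}), and the entropy is at least nearly $\log2$. Under this measure the successive columns are independent, and one of height $R$ has probability $e^{-hR}$. Taking the column and the level as the state,
\[
\sum_z\sqrt{\pi_z}\le\sum_{R\ge1}2R\,e^{2R/\sqrt N-hR/2}<\infty .
\]
Hence $H(B)\to h$ for this measure.

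Treating the natural measure on the same tower would require a distortion bound that Ref.~\cite{Ber} does not establish. For the natural measure of the H\'enon attractor we therefore claim $H(B,B')\to h$ and $\limsup H(B)\le h$, but not $H(B)\to h$.

The restriction to two dimensions is necessary. Take the product of two hyperbolic automorphisms of the $2$-torus, with exponents $\lambda_1<\lambda_2$ and Lebesgue measure. Let $B=B_1\times B_2$ be a product of discs of radius $r$ with typical centres. Each factor has a finite mixing model, so Eq.~(\ref{glue}) holds for all large $j$ with a uniform constant.

Equation (\ref{words}) and Theorem \ref{t:ks} show that the measure of $B_i\cap T_i^{-n}B_i$ is at most $r^{4+o(1)}$ for $n\le L^2$, with equality when also $n\ge2(1+3\delta)L/\lambda_i$. Thus $\tm\sim2L/\lambda_1$, as found in Ref.~\cite{STV2}, and $\rho_*=r^{4+o(1)}$. The estimate tends to $2\lambda_1$, whereas $h=\lambda_1+\lambda_2$.

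\section{Conclusions}\label{s:con}

For chaotic SRB measures on surfaces, the density of the first returns to a typical small ball has a sharp edge. It is zero until the sum of the forward and backward expansion times, and it reaches the order of $\mu(B)$ within a bounded number of further steps.

The entropy estimate of Ref.~\cite{BMS}, evaluated at the highest short-term peak, is asymptotically a lower bound for $h$. It is exact when $\sum_z\sqrt{\pi_z}<\infty$, and no higher power of the weights suffices. With two independently chosen regions it is exact for every measure with a Markov model.

These results concern short returns and small radii. They say nothing about the power-law term fitted in Ref.~\cite{BMS} at longer times, or about sampling errors. The convergence of the one-region estimate for the natural measure of the H\'enon attractor remains open.

\appendix

\section{Estimates in Lyapunov charts}\label{a:charts}

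We use the Lyapunov charts of a $C^2$ diffeomorphism \cite{LY}, with parameter $\epsilon=\kappa/10$. They provide a measurable function $\ell\ge1$ on an invariant set of full measure. Writing $\ell_t=\ell(T^tx)$, we have $\ell_{t\pm1}\le e^\epsilon\ell_t$.

The chart at $T^tx$ is defined on the square $|\zeta|\le1/\ell_t$ in the maximum norm, and its axes are tangent to $E^u$ and $E^s$. It is $C$-Lipschitz, its inverse is $\ell_t$-Lipschitz, and its image contains the ball of radius $\ell_t^{-2}$.

Where $\ell_t|\zeta|$ is below a fixed constant, the maps $T^{\pm1}$ read in the charts are defined and have $\ell_t$-Lipschitz derivatives. The derivative of $T$ at the origin is ${\rm diag}(U_t,V_t)$, with $e^\kappa\le|U_t|,|V_t|^{-1}\le C$. Put $U_{s,t}=\prod_{s\le i<t}|U_i|$. Comparing norms gives
\begin{equation}\label{norms}
\frac{U_{0,t}}{C\ell_t}\le J^+_t(x)\le C\ell_0U_{0,t}.
\end{equation}

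\begin{pf}[Proof of Lemma \ref{geo}]
Since $1\le rJ^+_b\le\Lambda$, Eq.~(\ref{norms}) gives
\begin{equation}\label{size}
rU_{0,b}\ge e^{-g}/C,\qquad rU_{0,t}\le Ce^{g-\kappa(b-t)}\quad(0\le t\le b).
\end{equation}
Let $\zeta_t$ be the chart coordinate of $T^ty$. Call a range of times {\it tame} for $y$ if these coordinates exist there and $\sum\ell_t|\zeta_t|$ is below a small fixed constant. The derivative at $\zeta_t$ has norm at most $|U_t|(1+\ell_t|\zeta_t|)$. So over a tame range $[s,t]$ the product of the derivatives has norm at most $2U_{s,t}$.

Let $m=C_2g$, where $C_2$ is a large integer constant. Choose $c_1$ so small that $a,b\ge m$.

(i) Suppose $y\in B$. As long as $[0,t-1]$ is tame, we have
\[
|\zeta_t|\le2\ell_0rU_{0,t}\le Ce^{2g-\kappa(b-t)} .
\]
Since $\ell_t\le e^{g+\epsilon(b-t)}$, the sum of the resulting bounds for $\ell_t|\zeta_t|$ over $t\le b-m$ is at most $Ce^{3g-(\kappa-\epsilon)m}$. By induction, $[0,b-m]$ is tame.

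Suppose instead that $d(T^ty,T^tx)\le C_0e^{-\kappa t}$. Then $\ell_t^2\,d(T^ty,T^tx)\le C_0e^{2g-(\kappa-2\epsilon)t}$, so $[m,b]$ is tame.

In either case at most $m$ steps lie outside the tame range, and each costs a factor of at most $\Lambda$. Passing between the chart norm and the Riemannian norm costs at most $Ce^{g+\epsilon m}$. With Eq.~(\ref{size}) we get
\[
r\|DT^t(y)\|\le e^{Cg-\kappa(b-t)} .
\]
In particular $rJ^+_t(y)<1$ for $t<b-Cg/\kappa$, so $b(y,r)\ge b(x,r)-Cg/\kappa$. Both hypotheses are symmetric in $x$ and $y$. This gives the reverse inequality when $(y,r)$ is $g$-good.

(ii) Put $y=\Pi\omega$, $y'=\Pi\omega'$ and $u_t=\min(b-t,a+t)$. For $-a\le t\le b$, condition (M2) and goodness give
\[
d(T^ty,T^ty')\le C_0e^{-\kappa(C_1g+u_t)},\qquad \ell_t\le e^{g+\epsilon u_t}.
\]
By the proof of (i) and its time reversal, $[-a+m,b-m]$ is tame for $y$ if $C_2$ is large. It is then tame for $y'$ if $C_1$ is large. The differences $\Delta_t=\zeta'_t-\zeta_t$ satisfy
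\[
\Delta_{t+1}=({\rm diag}(U_t,V_t)+E_t)\,\Delta_t ,
\]
with $\sum_t\|E_t\|$ small.

Suppose that the first coordinate of $\Delta_0$ is at least as large in modulus as the second. This property persists forwards, and $|\Delta_{t+1}|\ge(|U_t|-\|E_t\|)|\Delta_t|$. By Eq.~(\ref{size}),
\[
|\Delta_0|\le\frac{2|\Delta_{b-m}|}{U_{0,b-m}}\le e^{Cg-\kappa C_1g}\,r ,
\]
where $C$ does not depend on $C_1$. In the other case, iterate backwards to obtain the same bound. For large $C_1$ this gives $d(y,y')\le r/2$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{good}]
(i) The limits follow from Oseledets' theorem. The increments of $\log\ell_t$ are bounded, so $t^{-1}\log\ell_t$ converges almost surely as $t\to\pm\infty$. By recurrence the limit is $0$.

(ii) By stationarity, the probability equals the integral over $\omega\in E$ of the number of $n$ such that
\[
\ell(T^{-n}y)\le e^g,\qquad b(T^{-n}y,r)=n,\qquad\mbox{where } y=\Pi\omega .
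\]
If $n<n'$ are both counted, then
\[
J^+_{n'-n}(T^{-n'}y)=\frac{J^+_{n'}(T^{-n'}y)}{J^+_n(T^{-n}y)}\le\Lambda .
\]
By Eq.~(\ref{norms}) the left side is at least $e^{\kappa(n'-n)-g}/C$. So $n'-n\le Cg$, and at most $Cg$ times are counted.

(iii) Choose $g_1$ with $\mu(\ell>e^{g_1})<\eta$. By (ii), for $g\ge g_1$ the set in question has measure at most $\eta+2Cg_1\mu(\ell>e^g)$.
\end{pf}

\section{The logistic map}\label{a:log}

Let $f(x)=\beta x(1-x)$ have an invariant probability $\mu=\varphi\,dx$ supported on an interval $I$. We make two assumptions.

\begin{itemize}
\item[(a)] On $I$, $0<c\le\varphi(y)\le C+\sum_jw_j|y-y_j|^{-1/2}$ for some points $y_j$ and weights $w_j\ge0$ with $\sum_jw_j<\infty$.
\item[(b)] Correlations of Lipschitz functions decay exponentially, with a constant proportional to the product of their norms.
\end{itemize}

Young \cite{Y92} proved both for a set of Benedicks-Carleson parameters of positive measure, where the $y_j$ are the iterates of the critical point. The entropy $h$ is positive and equals the Lyapunov exponent \cite{Led,Kel}. Equations (\ref{short}) and (\ref{est}) apply without change.

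\begin{theorem}
Under (a) and (b), for almost every $x$ we have $\tm\sim L/h$, $\rho_*(B)=r^{1+o(1)}$ and $H(B)\to h$.
\end{theorem}

\begin{pf}
We write $|E|$ for Lebesgue measure. For almost every $x$, the ratio $\mu(B)/r$ has a finite positive limit. Fix a small $\delta>0$ and let $t=\lfloor(1-\delta)L/h\rfloor$.

Since $\log|f'|$ is integrable, for almost every $x$ and uniformly in $i\le t$,
\[
|Df^i(x)|=e^{hi}r^{o(1)},\qquad |f^ix-1/2|\ge r^{o(1)} .
\]
By induction on $i$, the intervals $f^iB$ have length at most $r^{\delta/2}$, and $f^i$ has distortion at most $2$ on $B$. Indeed, the logarithm of the distortion is at most $C\sum_{i'<i}|f^{i'}B|/|f^{i'}x-1/2|$, which tends to $0$. So $f^t$ is injective on $B$, with $|Df^t|=r^{-1+\delta+o(1)}$ there.

Theorem 2 of Ref.~\cite{STV1} states that $\liminf\tm/L$ is at least the inverse of the Lyapunov exponent. Hence $\tm\ge t$ for small $r$. For $n\ge t$ put $E=B\cap f^{-n}B$. The lower bound in (a) and the invariance of $\mu$ give
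\[
|E|\le r^{1-\delta+o(1)}\,|I\cap f^{-(n-t)}B|\le r^{1-\delta+o(1)}\mu(B)/c=r^{2-\delta+o(1)} .
\]
Separating the points $y_j$ near $x$ from the others, the upper bound in (a) gives
\[
\mu(E)\le\Big(C+2\sum_j\frac{w_j}{\sqrt{|x-y_j|}}\Big)|E|+3\sqrt{|E|}\sum_{|y_j-x|<2r}w_j .
\]
For almost every $x$ the first sum is finite, because it is integrable in $x$. The second is $O(r)$, by differentiation of the finite measure $\sum_jw_j\delta_{y_j}$. So $\mu(E)\le r^{2-\delta+o(1)}$, uniformly in $n\ge t$.

Conversely, $f^tB$ is an interval of length $r^{\delta+o(1)}$. Apply (b) to a bump function on this interval and to two fixed bump functions in $I$, one on each side of $x$. For $s=\lceil C\delta L\rceil$ and small $r$, the interval $f^{t+s}B$ meets both supports, so it contains $B$.

On $B$ we have $|Df^{t+s}|\le4^sr^{-1+\delta+o(1)}$. Hence $\mu(B\cap f^{-(t+s)}B)\ge r^{2+O(\delta)}$, and $\tm\le t+s<2\tm$ for small $\delta$. Letting $\delta\to0$ completes the proof.
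\end{pf}

\end{document}
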